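# Universality for the eigenvalues of random $G$-circulant matrices over arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meckes found the limiting eigenvalue distribution of random $G$-circulant matrices for abelian groups $G$. Adamczak treated general finite groups with standard complex Gaussian entries. We determine the limit for every sequence of finite groups of growing order and every entry law with mean zero and finite variance, real or complex, continuous or discrete. In particular, the circular law holds exactly when the commuting probability of $G$ tends to zero. The main ingredient is a least singular value bound, at the nearly optimal scale, for a random linear combination of the matrices of an irreducible representation. It allows an arbitrary deterministic shift and needs no moment or density assumption.

## 1. Introduction

Let $G$ be a finite group of order $N$. Let $(Y_g)_{g\in G}$ be independent complex random variables, and put
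$$M=N^{-1/2}\,[\,Y_{ab^{-1}}\,]_{a,b\in G}.$$
We write $\mu_A$ for the empirical eigenvalue distribution of a matrix $A$, and $\mu_{\rm circ}$ for the uniform law on the unit disc. Limits are taken along a sequence of groups with $N\to\infty$. The laws of the $Y_g$ may change along the sequence, whose index we suppress.

The basic assumptions are that, for a fixed $\alpha\in[0,1]$,
$$\mathbb EY_g=0,\qquad \mathbb E|Y_g|^2=1,\qquad \mathbb EY_g^2=\alpha, \tag{1.1}$$
$$\frac1N\sum_g\mathbb E\,|Y_g|^2\mathbf 1\{|Y_g|>t\sqrt N\}\to0\quad\text{for every }t>0. \tag{1.2}$$
A complex value of $\alpha$ reduces to this case by a rotation.

### 1.1 Known results

* **Meckes** [Me, Theorem 4.1] proved that if $G$ is *abelian*, (1.1) and (1.2) hold, and the proportion of elements with $g^2=1$ tends to $p$, then $\mu_M\to(1-p)\gamma_0+p\gamma_\alpha$ in probability. Here $\gamma_\alpha$ is the Gaussian law on $\mathbb C$ with moments (1.1).
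* **Adamczak** [Ad] considered arbitrary finite groups. He found the limiting *singular value* distribution for i.i.d. entries with $\alpha=0$. He found the limiting *eigenvalue* distribution for standard complex Gaussian entries, where $M$ splits into independent Ginibre blocks.

Sparse circulant matrices in the commutative setting are studied in [Be]. I know of no earlier result on the eigenvalue distribution with non-Gaussian entries when representations of large dimension contribute, as they do for the symmetric groups.

The circular law of Tao and Vu [TV] and its recent extension to variance profiles by Han and Song [HS] concern matrices with independent entries. Han [Ha] treats polynomials in such matrices. In these models one random variable causes a perturbation of bounded rank, whereas here it multiplies a unitary matrix. The hypotheses of [HS] and [Ha] also exclude discrete laws.

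### 1.2 New results

Let $\widehat G$ be the set of irreducible unitary representations of $G$, up to equivalence. For $\rho\in\widehat G$, let $d_\rho$ be its dimension and $\iota_\rho\in\{1,0,-1\}$ its Frobenius–Schur indicator. Put $d_{\max}=\max_\rho d_\rho\le\sqrt N$. Decomposing the regular representation gives
$$\mu_M=\sum_{\rho\in\widehat G}\frac{d_\rho^2}{N}\,\mu_{X_\rho},\qquad X_\rho=\frac1{\sqrt N}\sum_gY_g\,\rho(g). \tag{1.3}$$

Let $\Theta_{d,\iota,\alpha}$ be the expected eigenvalue distribution of
$$\sqrt{\tfrac{1+\alpha}2}\;\mathsf G+i\sqrt{\tfrac{1-\alpha}2}\;\mathsf G'. \tag{1.4}$$
Here $\mathsf G,\mathsf G'$ are independent Ginibre matrices which are real if $\iota=1$, complex if $\iota=0$, and quaternionic if $\iota=-1$. They are written as $d\times d$ complex matrices and normalized by $\mathbb E\operatorname{tr}\mathsf G\mathsf G^*=d$. Define
$$\nu_{G,\alpha}=\sum_{\rho\in\widehat G}\frac{d_\rho^2}{N}\,\Theta_{d_\rho,\iota_\rho,\alpha}.$$

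**Theorem 1.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Take any sequence of finite groups with $N\to\infty$. Assume (1.1), (1.2), and at least one of the following.*

* *(a) The variables $|Y_g|^2$ are uniformly integrable, over all $g$ and all groups in the sequence.*
* *(b) For each group the $Y_g$ are identically distributed, and $\mathbb E\,|Y_g|^2\mathbf 1\{|Y_g|>\sqrt N\,d_{\max}^{-1+c_0}\}\to0$.*
* *(c) $\lim_{K\to\infty}\limsup\sum_{d_\rho>K}d_\rho^2/N=0$.*

*Then $\mathbb E\,|\mu_M(\varphi)-\nu_{G,\alpha}(\varphi)|\to0$ for every bounded continuous $\varphi:\mathbb C\to\mathbb R$.*

If the $Y_g$ are copies of one variable satisfying (1.1), then (1.2) and (a) hold automatically, and there is no condition on the groups. For abelian groups (c) holds, and Theorem 1 gives Meckes's theorem under his hypotheses. For standard complex Gaussian entries it gives Adamczak's eigenvalue theorem.

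Theorem 1 rests on two results about a single representation.

**Theorem 2.** *Assume (1.1), (1.2), and (a) or (b). For any choice of $\rho\in\widehat G$ with $d_\rho\to\infty$, we have $\mu_{X_\rho}\to\mu_{\rm circ}$ weakly in probability.*

**Theorem 3.** *For every $b>0$ there is $c>0$ with the following property. Let the $Y_g$ be independent copies of any non-constant complex random variable $\xi$. For every finite group, every irreducible unitary representation $\rho$ of dimension $d$, and every deterministic $d\times d$ matrix $D$,*
$$\mathbb P\big(s_{\min}(D+X_\rho)\le d^{-1-b}\big)\le C(b,\xi)\,d^{-c}.$$

The exponent $-1$ is optimal, because the least singular value of a Ginibre matrix is of order $1/d$ [Ed].

Let $k(G)=|\widehat G|$ be the number of conjugacy classes. Then $k(G)/N$ is the probability that two random elements of $G$ commute.

**Corollary 4.** *Under the hypotheses of Theorem 1, $\mu_M\to\mu_{\rm circ}$ in probability if and only if $k(G)/N\to0$.*

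*For such groups, let $S\subset G$ contain each element independently with probability $p\in[N^{-c_0},1/2]$. Then the adjacency matrix of the Cayley digraph of $(G,S)$, divided by $\sqrt{Np(1-p)}$, obeys the circular law in probability.*

For example, the circular law holds for $\pm1$ entries on $S_n$, on $GL_2(\mathbb F_q)$, and on the affine group of $\mathbb F_q$.

I do not settle whether (1.1) and (1.2) alone suffice when (c) fails. The exponents $c$ and $c_0$ obtained below are very small.

### 1.3 Outline

We condition so that $X_\rho$ becomes a shifted series with random signs. Since $N\ge d^2$, flipping one sign moves the matrix by at most about $1/d$ in operator norm. Summation by parts in the signs then bounds the number of small singular values down to a scale slightly above $1/d$ (§3.2).

To get below $1/d$, we need to know that the small singular values respond weakly to many signs, rather than strongly to a few. A covering argument shows that singular vectors of the second kind must correlate with one deterministic subspace of low dimension (§3.4). A localized summation by parts rules this out (§3.3). A differential inequality in the scale completes the proof (§3.5).

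## 2. Preliminaries

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $\|\cdot\|_{L^p}$ for norms of random variables. Traces are not normalized. The $\varepsilon_g$ are independent uniform signs. A *density matrix* is a positive semidefinite matrix of trace one. We put
$$\mathcal H(S)=\begin{pmatrix}0&S\\S^*&0\end{pmatrix}.$$

For an antiunitary map $J$ on $\mathbb C^d$ with $J^2=\pm I$, let $S^\sharp=JS^*J^{-1}$. The map $\sharp$ is linear, reverses products, and preserves Schatten norms.

### 2.1 Representations

We use standard facts from [Se]. Let $\rho$ be irreducible, with dimension $d$ and indicator $\iota$. If $\iota=\pm1$, there is an antiunitary $J$ commuting with $\rho$ such that $J^2=\iota I$. If $\iota=0$, then $\rho\not\cong\bar\rho$, and we let $J$ be complex conjugation. Schur orthogonality gives
$$\frac1N\sum_g\rho(g)S\rho(g)^*=\frac{\operatorname{tr}S}d\,I,\qquad \frac1N\sum_g|\operatorname{tr}\rho(g)S|^2=\frac{\|S\|_2^2}d,\qquad \frac1N\sum_g\rho(g)S\rho(g)=\frac\iota d\,S^\sharp. \tag{2.1}$$
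For $\iota=\pm1$, the third identity follows from the first by taking $S=xy^*$ and using $y^*\rho(g)z=(Jz)^*\rho(g)^*Jy$. For $\iota=0$, it is the orthogonality of $\rho$ and $\bar\rho$.

Suppose the $Y_g$ are standard real Gaussians. If $\iota=0$, Schur orthogonality shows that $X_\rho$ is complex Ginibre. If $\iota=\pm1$, then $X_\rho$ lies in the real space of matrices commuting with $J$, on which the Hilbert–Schmidt inner product is real. By the second identity, $X_\rho$ is an isotropic Gaussian in that space, so it is real or quaternionic Ginibre. Consequently, for $Y_g\sim\gamma_\alpha$, the matrix $X_\rho$ has the law (1.4) in a suitable orthonormal basis.

### 2.2 Quoted results

Besides textbook tools, we use the following four results.

**(T1)** [Tr] Let $F_g$ be $d\times d$ matrices and $v=\max(\|\sum F_gF_g^*\|,\|\sum F_g^*F_g\|)$. Then $\mathbb P(\|\sum\varepsilon_gF_g\|\ge t)\le2d\,e^{-t^2/2v}$.

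**(T2)** [Tr] Let $F_g$ be independent positive semidefinite $m\times m$ matrices with $\|F_g\|\le L$, and let $\mu=\|\sum\mathbb EF_g\|$. Then $\mathbb P(\|\sum F_g\|\ge t)\le m(e\mu/t)^{t/L}$ for $t\ge\mu$.

**(T3)** [BLM, Chapter 5] For a real function $f$ of the signs, let $\Delta_gf$ be the change in $f$ when $\varepsilon_g$ is flipped. If $\sum_g(\Delta_gf)^2\le v$ everywhere, then $\mathbb P(f>\mathbb Ef+t)\le e^{-t^2/v}$.

**(T4)** (Girko's Hermitization; [BC, Section 4, in particular Lemma 4.3].) For $z\in\mathbb C$ and a complex Ginibre matrix $\mathsf G$ of growing dimension, the empirical singular value distribution of $\mathsf G-z$ converges in probability to a deterministic law $\nu_z$. Let $A$ be random matrices of dimension $d\to\infty$. Suppose that, for every $z$, the empirical distribution of the singular values $s_j$ of $A-z$ tends to $\nu_z$ in probability, and that $d^{-1}\sum_j(s_j^p+s_j^{-p})$ is bounded in probability for some $p>0$. Then $\mu_A\to\mu_{\rm circ}$ in probability.

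### 2.3 A covering lemma

The next proof is the matrix multiplicative weights argument, as used in [ACHKN].

**Lemma 5.** *Let $(V_g)$ be a finite family of Hermitian $2d\times2d$ matrices with $\|V_g\|\le\kappa$. Let $0<\theta\le1$ and $m=\#\{g:\|V_g\|>\theta\kappa/2\}$. There is a set $\mathcal C$ of density matrices with*
$$\log|\mathcal C|\le2\theta^{-2}\log(2d)\log(2m+1)$$
*such that every density matrix $\sigma$ satisfies $\max_g|\operatorname{tr}(\sigma-\omega)V_g|\le\theta\kappa$ for some $\omega\in\mathcal C$.*

*Proof.* Fix $\sigma$. Start with $K=0$, and at each stage put $\omega=e^K/\operatorname{tr}e^K$. If some $W\in\{\pm V_g/\kappa\}$ satisfies $\operatorname{tr}(\sigma-\omega)W>\theta$, replace $K$ by $K+\theta W$. Only the $m$ indices in the statement can be used.

The Golden–Thompson inequality and Hoeffding's lemma give
$$\log\operatorname{tr}e^{K+\theta W}-\log\operatorname{tr}e^K\le\log\operatorname{tr}(\omega e^{\theta W})\le\theta\operatorname{tr}\omega W+\theta^2/2 .$$
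So each step decreases $\log\operatorname{tr}e^K-\operatorname{tr}\sigma K$ by at least $\theta^2/2$. This quantity is nonnegative and starts at $\log(2d)$. Hence the procedure stops within $2\theta^{-2}\log(2d)$ steps. Let $\mathcal C$ be the set of all possible outputs. ∎

## 3. Small singular values of sign series

Let $0<\tau<1/100$ and $\kappa=d^{-1+\tau}$. A finite family $(E_g)$ of $d\times d$ matrices is **$\tau$-admissible** if there are an antiunitary $J$ with $J^2=\pm I$ and a complex number $\gamma$ with $|\gamma|\le1$ such that, for all $S,S'$:

* **(A1)** $\|E_g\|\le\kappa$ for every $g$;
* **(A2)** $\sum_g|\operatorname{tr}E_gS|^2\le d^{-1+3\tau}\|S\|_2^2$;
* **(A3)** $\big|\sum_g\operatorname{tr}(E_gSE_g^*S')-\frac1d\operatorname{tr}S\operatorname{tr}S'\big|\le d^{-5/4}\|S\|_1\|S'\|_1$;
* **(A4)** $\big|\sum_g\operatorname{tr}(E_gSE_gS')-\frac\gamma d\operatorname{tr}(S^\sharp S')\big|\le d^{-5/4}\|S\|_1\|S'\|_1$.

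Fix such a family and an arbitrary deterministic matrix $D$. Put
$$X=\sum_g\varepsilon_gE_g,\qquad A=D+X=\sum_{j=1}^ds_ju_jv_j^*,\qquad n(\eta)=\sum_j\frac{\eta^2}{s_j^2+\eta^2},$$
where the middle sum is a singular value decomposition. Note that $\#\{j:s_j\le\eta\}\le2n(\eta)$.

**Proposition 6.** *For every $0<b\le10^{-7}$ there are $\tau$, $C$ and $d_0$ such that, for $d\ge d_0$, every $\tau$-admissible family and every $D$:*

1. *$\mathbb E\,n(\eta)\le Cd\,\eta^{2/3}$ for $d^{-1/2}\le\eta\le1$;*
2. *$\mathbb P(s_{\min}(A)\le d^{-1-2b})\le Cd^{-b/12}$.*

In this section, constants $C$ may depend on $b$ and $\tau$. The notation $x\prec y$ means $x\le Cd^{K\tau}y$ with an *absolute* constant $K$. It is used finitely many times. We take $\tau$ to be a sufficiently small absolute multiple of $b$, and then $d$ large.

### 3.1 Notation and basic bounds

Let $V_g=\mathcal H(E_g)$ and $R=(\mathcal H(A)-i\eta)^{-1}$. Put
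$$\ell_j=\frac{\eta^2}{s_j^2+\eta^2},\qquad h_j=\frac{\eta s_j}{s_j^2+\eta^2},\qquad \beta=\sum_j\sqrt{\ell_j}.$$
Then
$$\eta R=\begin{pmatrix}iL_1&T^*\\T&iL_2\end{pmatrix},\qquad L_1=\sum_j\ell_ju_ju_j^*,\quad L_2=\sum_j\ell_jv_jv_j^*,\quad T=\sum_jh_jv_ju_j^*. \tag{3.1}$$
The matrix $R$ is normal, with $\eta^2|R|^2=L_1\oplus L_2$. Since $h_j^2\le\ell_j\le 1$,
$$\operatorname{tr}L_k=n\le\beta,\quad\|T\|_2^2\le n,\quad\|T\|_1\le\beta,\quad\|R\|_2^2=2n/\eta^2,\quad\|R\|_1=2\beta/\eta .$$

Condition (A3) gives
$$\sum_g|u^*E_gv|^2\le\frac2d\|u\|^2\|v\|^2. \tag{3.2}$$
In particular $\sum_g\|E_g\|_2^2\le2d$. Splitting vectors into their two blocks and using the triangle and Cauchy–Schwarz inequalities shows that (3.2) also holds for the $V_g$. Singular value decompositions then give
$$\sum_g\|SV_gS'\|_2^2\le\frac2d\|S\|_2^2\|S'\|_2^2,\qquad\sum_g|\operatorname{tr}SV_g|^2\le\frac2d\|S\|_1^2. \tag{3.3}$$
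By (T1) and (3.2), every deterministic orthogonal projection $P$ satisfies
$$\big\|\,\|PXP\|\,\big\|_{L^3}\le C\sqrt{d^{-1}\operatorname{rank}(P)\log d}. \tag{3.4}$$
Finally, the matrices $B_g=|R|^{1/2}V_g|R|^{1/2}$ satisfy
$$\|B_g\|\le\frac\kappa\eta,\qquad\|B_g\|_2^2\le\kappa^2\|R\|_2^2=\frac{2n\kappa^2}{\eta^2},\qquad\sum_g\|B_g\|_2^2\le\frac{8\beta^2}{d\eta^2}. \tag{3.5}$$

### 3.2 Counting singular values above the scale $1/d$

**Lemma 7.** *For all $\eta>0$ we have $\|\beta(\eta)\|_{L^3}\prec1+d\eta$. Moreover, part 1 of Proposition 6 holds.*

*Proof.* Let $\eta\ge\eta_*:=d^{-1+2\tau}$, so that $\kappa/\eta\le d^{-\tau}\le1/4$. Put $\Psi=\log|\det(\mathcal H(A)-i\eta)|$, and note that $n=\frac\eta2\operatorname{Im}\operatorname{tr}R$.

Flipping $\varepsilon_g$ multiplies $\mathcal H(A)-i\eta$ on the right by $I-2\varepsilon_gRV_g$. Write $R=|R|^{1/2}O|R|^{1/2}$ with $O$ unitary and commuting with $R$. This shows that, for $k\ge2$, both $|\operatorname{tr}(RV_g)^k|$ and $\eta|\operatorname{tr}((RV_g)^kR)|$ are at most $\|B_g\|_2^2(\kappa/\eta)^{k-2}$. Power series expansion therefore gives
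$$\begin{aligned}\Delta_g\Psi&=-2\varepsilon_g\operatorname{Re}\operatorname{tr}RV_g-2\operatorname{Re}\operatorname{tr}(RV_g)^2+O\big(d^{-\tau}\|B_g\|_2^2\big),\\ \Delta_gn&=\varepsilon_g\eta\operatorname{Im}\operatorname{tr}R^2V_g+O\big(\|B_g\|_2^2\big).\end{aligned}\tag{3.6}$$
By (3.1),
$$\eta\operatorname{tr}RV_g=2\operatorname{Re}\operatorname{tr}TE_g,\qquad\eta^2\operatorname{tr}(RV_g)^2=2\operatorname{Re}\operatorname{tr}(E_gTE_gT)-2\operatorname{tr}(E_gL_2E_g^*L_1).$$
Sum over $g$, using (A3), (A4), (3.5) and $|\operatorname{tr}T^\sharp T|\le n$. We obtain the pointwise inequality
$$n^2\le\frac{d\eta^2}4\sum_g\Delta_g\Psi+n+d\eta|\operatorname{tr}TX|+Cd^{-\tau}\beta^2. \tag{3.7}$$
Also, by (3.6), (3.3) and (3.5),
$$d\eta^2\sum_g\big[(\Delta_g\Psi)^2+(\Delta_gn)^2\big]\le C\beta^2(1+d^{-2\tau}n).$$

Multiply (3.7) by $n$ and take expectations. Flipping a sign preserves the measure, so $\mathbb E[n\,\Delta_g\Psi]=-\frac12\mathbb E[\Delta_gn\,\Delta_g\Psi]$. Hence
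$$\mathbb En^3\le d\eta\,\mathbb E\big[n\beta\|X\|\big]+Cd^{-\tau}\mathbb E[n\beta^2]+C\,\mathbb E\beta^2. \tag{3.8}$$

Let $m$ be the larger of $1$ and $\sup_{\eta\ge\eta_*}\|n(\eta)\|_{L^3}/(d\eta)$. It is finite because $n\le d$. Comparing the terms for each $s_j$ gives $\beta(\eta)\le4\sum_{k\ge0}2^{-k}n(2^k\eta)$. Using $n\le d$ when $2^k>d$, we get
$$\|\beta(\eta)\|_{L^3}\le Cm\,d\eta\log d\qquad(\eta\ge\eta_*).$$
Apply Hölder's inequality and (3.4) in (3.8), divide by $(d\eta)^3$, and take the supremum over $\eta\ge\eta_*$. If $m>1$, this gives
$$m^3\le Cm^2\log^2d+Cd^{-\tau}m^3\log^2d.$$
Thus $m\le C\log^2d$, and $\|\beta(\eta)\|_{L^3}\le Cd\eta\log^3d$ for $\eta\ge\eta_*$. Since $\beta$ increases with $\eta$, the first assertion follows for all $\eta>0$.

Now take expectations in (3.7) itself. We have $\mathbb E\Delta_g\Psi=0$ and $\mathbb E|\operatorname{tr}TX|\le\sqrt{2d\,\mathbb En}$. For large $d$ we also have $Cd^{-\tau}\mathbb E\beta^2\le(d\eta)^2$. So $x=\mathbb En/d$ satisfies
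$$x^2\le x/d+\eta\sqrt{2x}+\eta^2.$$
Therefore $x\le C\eta^{2/3}$ for $\eta_*\le\eta\le1$. ∎

### 3.3 A localized inequality

In this subsection $P$ is a deterministic orthogonal projection commuting with $J$, so that $P^\sharp=P$. Put
$$a_k=\operatorname{tr}PL_k,\qquad q(\eta)=\mathbb E\,a_1a_2,\qquad\Lambda=1+2\kappa/\eta.$$
Let $R_{g,s}$ be the resolvent $R$ with $\varepsilon_g$ replaced by $s\in[-1,1]$. Define
$$\widetilde V_g=(P\oplus0)V_g(0\oplus P),\qquad F_g(s)=\operatorname{Re}\operatorname{tr}\widetilde V_gR_{g,s},\qquad\mathcal E=d\eta^2\sum_g\sup_{|s|\le1}|F_g'''(s)|.$$

**Lemma 8.** *For every $\eta>0$,*
$$q(\eta)\le\mathbb E\|PTP\|_2^2+d\eta\,\mathbb E\big[\beta\|PXP\|\big]+2d^{-1/4}\,\mathbb E\beta^2+\mathbb E\mathcal E, \tag{3.9}$$
$$\mathcal E\le24\,\Lambda^4(\kappa/\eta)^2\,n\sqrt{a_1a_2}. \tag{3.10}$$

*Proof.* The function $F_g$ does not depend on $\varepsilon_g$. Averaging over $\varepsilon_g$ turns $\varepsilon_gF_g(\varepsilon_g)$ into $\frac12\int_{-1}^1F_g'$, and turns $F_g'(\varepsilon_g)$ into $\frac12(F_g'(1)+F_g'(-1))$. By the trapezoid rule, these differ by at most $\frac13\sup|F_g'''|$.

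From (3.1) and $\partial_sR_{g,s}=-R_{g,s}V_gR_{g,s}$,
$$\eta\sum_g\varepsilon_gF_g(\varepsilon_g)=\operatorname{Re}\operatorname{tr}(PXPT),$$
$$\eta^2F_g'(\varepsilon_g)=\operatorname{Re}\big[\operatorname{tr}(E_g\,PL_2\,E_g^*\,L_1P)-\operatorname{tr}(E_g\,PT\,E_g\,TP)\big].$$
We have $\operatorname{tr}((PT)^\sharp TP)=\operatorname{tr}((PTP)^\sharp PTP)$. Thus (A3) and (A4) give
$$d\eta^2\sum_gF_g'(\varepsilon_g)\ge a_1a_2-\|PTP\|_2^2-2d^{-1/4}\beta^2 .$$
This proves (3.9).

By the resolvent identity,
$$R_{g,s}=RK=K'R\quad\text{for some }K,K'\text{ with }\|K\|,\|K'\|\le\Lambda. \tag{3.11}$$
Consequently
$$|F_g'''(s)|\le6\big|\operatorname{tr}\big[(R_{g,s}\widetilde V_gR_{g,s})V_g(R_{g,s}V_gR_{g,s})V_g\big]\big|\le6\kappa^2\Lambda^4\|R\widetilde V_gR\|_2\|RV_gR\|_2 .$$
By (3.3),
$$\sum_g\|R\widetilde V_gR\|_2^2\le\frac{2a_1a_2}{d\eta^4},\qquad \sum_g\|RV_gR\|_2^2\le\frac{8n^2}{d\eta^4}.$$
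Cauchy–Schwarz gives (3.10). ∎

The term $\mathbb E\|PTP\|_2^2$ in (3.9) can be comparable to $q$, for example for real matrices. We control it by varying $\eta$.

**Lemma 9.** *Let $0\le r\le1$ and $0<\eta_-\le\eta_+$. Suppose that*
$$q(\eta)\le\mathbb E\|PTP\|_2^2+r\big(1+\sqrt{q(\eta)}\big)\quad\text{for all }\eta\in[\eta_-,\eta_+].$$
*Then $q(\eta_-)\le C\big(r+(\eta_-/\eta_+)^{1/12}\big)$.*

*Proof.* We have $\|TP\|_2^2=\sum_jh_j^2\|Pu_j\|^2\le a_1$, and likewise $\|PT\|_2^2\le a_2$. So $\|PTP\|_2^2\le\sqrt{a_1a_2}$. Hence $q\le2\sqrt q+1$, and $q\le6$ on $[\eta_-,\eta_+]$.

Put $\pi_j=\|Pu_j\|\|Pv_j\|\mathbf 1\{s_j\le\eta_+\}$ and
$$\psi(\eta)=\sum_j\pi_j\frac\eta{\eta+s_j},\qquad\chi(\eta)=\sum_j\pi_jh_j,\qquad y(\eta)=\mathbb E\psi(\eta)^2.$$
The inequalities $h_j\le2\eta s_j/(\eta+s_j)^2$ and $\eta/(\eta+s_j)\le\ell_j+h_j$, together with Cauchy–Schwarz, give
$$\chi\le2\eta\psi'\le2\psi,\qquad\psi\le\sqrt{a_1a_2}+\chi. \tag{3.12}$$
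When $s_j\le\eta_+$ we have $\eta_+/(\eta_++s_j)\le\ell_j(\eta_+)$. Thus $y(\eta_+)\le q(\eta_+)\le6$.

Let $T_>$ be the part of the sum defining $T$ with $s_j>\eta_+$. For these indices, $h_j(\eta)^2\le2(\eta/\eta_+)^2\ell_j(\eta_+)$. As in the first paragraph,
$$\|PT_>P\|_2^2\le2(\eta/\eta_+)^2\sqrt{a_1(\eta_+)a_2(\eta_+)}.$$
Also $\|P(T-T_>)P\|_2\le\chi$. The hypothesis now gives
$$q(\eta)\le2\,\mathbb E\chi^2+Ce(\eta),\qquad e(\eta):=r+(\eta/\eta_+)^2. \tag{3.13}$$

By (3.12), $\mathbb E\chi^2\le4\,\mathbb E[\eta\psi'\psi]=2\eta y'$. Therefore
$$y\le2q+2\,\mathbb E\chi^2\le12\eta y'+Ce(\eta).$$
This says that $(\eta^{-1/12}y)'\ge-C\eta^{-13/12}e(\eta)$. Integrating over $[\eta_-,\eta_+]$ gives $y(\eta_-)\le C(r+(\eta_-/\eta_+)^{1/12})$. Since $\mathbb E\chi^2\le4y$, the conclusion follows from (3.13). ∎

**Lemma 10.** *If $\operatorname{rank}P\le d^{5/6}$, then $q(d^{-0.99})\le Cd^{-1/600}$.*

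*Proof.* Let $d^{-0.99}\le\eta\le d^{-0.97}$. By Lemma 7 and (3.4), the second and third terms on the right of (3.9) are $\prec d^{-1/12}(d\eta)^2\le d^{-0.02}$. Here $\Lambda\le 3$, so (3.10) and Cauchy–Schwarz give
$$\mathbb E\mathcal E\prec(d\eta)^{-1}\sqrt q\le d^{-0.01}\sqrt q.$$
Apply Lemma 9 with $r\prec d^{-0.01}$ and $\eta_-/\eta_+=d^{-1/50}$. ∎

### 3.4 Singular vectors of small singular values

From now on, $\delta=d^{-1/10000}$. By (A1) and (3.2), all unit vectors $u,v$ satisfy $\sum_g|u^*E_gv|^4\le2\kappa^2/d$. Call the pair $(u,v)$ **spread** if
$$\sum_g|u^*E_gv|^4\le19\,\delta^2\kappa^2/d.$$

**Lemma 11.** *There is a deterministic set $\mathcal W$ of matrices with $\|W\|_2=1$, with $\log|\mathcal W|\le C\delta^{-2}\log^2d$, such that every pair $(u,v)$ of unit vectors that is not spread satisfies $|u^*Wv|\ge\delta^3$ for some $W\in\mathcal W$.*

*Proof.* Let $f_g=u^*E_gv$, and let $\sigma$ be the projection onto the vector $(u,v)/\sqrt2\in\mathbb C^{2d}$. Then $\operatorname{Re}f_g=\operatorname{tr}\sigma\mathcal H(E_g)$ and $\operatorname{Im}f_g=\operatorname{tr}\sigma\mathcal H(-iE_g)$.

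Apply Lemma 5 to all the matrices $\mathcal H(E_g)$ and $\mathcal H(-iE_g)$, with $\theta=\delta/2$. Since $\sum\|E_g\|_2^2\le2d$, we have $m\le d^4$. We obtain a fixed list of at most $\exp(C\delta^{-2}\log^2d)$ sequences $\tilde f$ such that, for every $(u,v)$, one of them satisfies $\max_g|f_g-\tilde f_g|\le\delta\kappa$.

For each $\tilde f$ in the list, put
$$\mathcal I=\{g:|\tilde f_g|>2\delta\kappa\},\qquad W_0=\sum_{g\in\mathcal I}\frac{|\tilde f_g|}{\tilde f_g}E_g .$$
Let $\mathcal W$ consist of the matrices $W_0/\|W_0\|_2$ with $W_0\ne0$.

Suppose $(u,v)$ is not spread, and let $\tilde f$ approximate $f$. Outside $\mathcal I$ we have $|f_g|\le3\delta\kappa$, so $\sum_{g\notin\mathcal I}|f_g|^4\le18\delta^2\kappa^2/d$ by (3.2). As $|f_g|\le\kappa$, it follows that $|\mathcal I|\ge\delta^2/(d\kappa^2)$.

Next, $\operatorname{Re}u^*W_0v\ge\delta\kappa|\mathcal I|$. The dual form of (A2) gives $\|W_0\|_2^2\le d^{-1+3\tau}|\mathcal I|$. Hence
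$$|u^*W_0v|/\|W_0\|_2\ge\delta^2d^{-3\tau/2}\ge\delta^3.\qquad∎$$

**Lemma 12.** *With probability at least $1-C\delta$, the pair $(u_j,v_l)$ is spread for all $j,l$ with $s_j,s_l\le d^{-0.99}$.*

*Proof.* Let $t=d^{-1/5}$. Take the eigenvectors of $\mathbb EL_1(t)$ and of $\mathbb EL_2(t)$ with eigenvalue greater than $\delta^7$. Let $P$ be the projection onto the span of these vectors and their images under $J$. Then $P$ is deterministic and commutes with $J$. With $P^\perp=I-P$, we have $\|P^\perp\,\mathbb EL_k(t)\,P^\perp\|\le\delta^7$. By Lemma 7,
$$\operatorname{rank}P\le4\delta^{-7}\,\mathbb En(t)\prec\delta^{-7}d^{4/5},$$
so $\operatorname{rank}P\le d^{5/6}$.

For $W\in\mathcal W$, let $\Omega$ be either $(P^\perp WW^*P^\perp)\oplus0$ or $0\oplus(P^\perp W^*WP^\perp)$. Then $\Omega\ge0$ and $\operatorname{tr}\Omega\le1$. At the scale $\eta=t$, put
$$f=\operatorname{tr}\Omega(L_1\oplus L_2)=t\operatorname{Im}\operatorname{tr}\Omega R .$$
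By the choice of $P$, $\mathbb Ef\le\delta^7$.

We next show that $f$ is concentrated. If $R'$ is the resolvent after flipping $\varepsilon_g$, then $R'-R=2\varepsilon_gRV_gR+4RV_gR'V_gR$. Therefore
$$|\Delta_gf|\le2t\,|\operatorname{tr}(R\Omega RV_g)|+4x_g,\qquad x_g=\|\Omega^{1/2}RV_g\|_2\,\|V_gR\,\Omega^{1/2}\|_2 .$$
Here $\|R\Omega R\|_1\le t^{-2}$ and $x_g\le\kappa^2/t^2$, while $\sum_gx_g\le4/t^2$ by (3.3). Using (3.3) again,
$$\sum_g(\Delta_gf)^2\le C\Big(\frac1{dt^2}+\frac{\kappa^2}{t^4}\Big)\le Cd^{-3/5}.$$
By (T3), all these functions $f$ are at most $2\delta^7$, except on an event of probability at most $2|\mathcal W|\exp(-\delta^{14}d^{3/5}/C)\le\delta$.

Work outside that event. Suppose that $s_j,s_l\le d^{-0.99}$ and that $(u_j,v_l)$ is not spread. Choose $W$ by Lemma 11, so that $\|W^*u_j\|\ge\delta^3$ and $\|Wv_l\|\ge\delta^3$. Since $L_1(t)\ge\frac12u_ju_j^*$, we have $\|W^*P^\perp u_j\|^2\le4\delta^7$. Thus
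$$\|Pu_j\|\ge\|W^*Pu_j\|\ge\delta^3-2\delta^{7/2}\ge\delta^3/2.$$
In the same way $\|Pv_l\|\ge\delta^3/2$. So $a_1a_2\ge\delta^{12}/64$ at the scale $\eta=d^{-0.99}$. By Lemma 10 and Markov's inequality, this has probability at most $C\delta^{-12}d^{-1/600}\le C\delta$. ∎

### 3.5 Proof of Proposition 6, part 2

We apply Lemma 8 with $P=I$ and $d^{-1-2b}\le\eta\le d^{-1-b}$. Then $q=\mathbb En^2$, $\|\beta\|_{L^3}\prec1$, and $\kappa/\eta\le\Lambda\prec d^{2b}$. The second and third terms on the right of (3.9) are $\prec d^{-b}$. We now prove the same bound for $\mathbb E\mathcal E$.

Since $P=I$, we have $F_g(s)=\frac12\operatorname{tr}V_gR_{g,s}$. So $F_g'''(s)=-3\operatorname{tr}(V_gR_{g,s})^4$. By (3.11), $|R_{g,s}|^2\le\Lambda^2|R|^2$. The square root is operator monotone, so $|R_{g,s}|\le\Lambda|R|$. With Hölder's inequality for Schatten norms, this gives
$$|F_g'''(s)|\le3\,\big\||R_{g,s}|^{1/2}V_g|R_{g,s}|^{1/2}\big\|_4^4\le3\Lambda^4\|B_g\|_4^4. \tag{3.14}$$

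Let $\zeta=d^{-1}\delta^{-1/8}\le d^{-0.99}$ and $k=\#\{j:s_j\le\zeta\}$. By Lemma 7, $\mathbb Ek\prec\delta^{-1/8}$. Let $\mathcal G$ be the event that $k\le\delta^{-1/4}$ and the conclusion of Lemma 12 holds. Then $\mathbb P(\mathcal G^c)\prec\delta^{1/8}$.

Let $\Pi=\sum_{s_j\le\zeta}u_ju_j^*\oplus v_jv_j^*$, which commutes with $R$. We have $\|B_g\|_4\le\|\Pi B_g\Pi\|_4+2\|\Pi^\perp B_g\|_4$. The two parts satisfy
$$\|\Pi B_g\Pi\|_4^4\le\frac{\|\Pi V_g\Pi\|_2^4}{\eta^4}\le\frac{4k^2}{\eta^4}\sum_{s_j,s_l\le\zeta}|u_j^*E_gv_l|^4,$$
$$\|\Pi^\perp B_g\|_4^4\le\|\Pi^\perp B_g\|^2\|B_g\|_2^2\le\frac{\kappa^2}{\eta\zeta}\|B_g\|_2^2 .$$
Sum over $g$ and use (3.14) and (3.5). On $\mathcal G$ this gives
$$\mathcal E\le C\Lambda^6\big(k^4\delta^2+\beta^2\eta/\zeta\big)\le C\Lambda^6\big(\delta+\beta^2\delta^{1/8}\big).$$

On $\mathcal G^c$ we use $\mathcal E\le C\Lambda^6n^2$, from (3.10). By Hölder's inequality,
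$$\mathbb E[n^2\mathbf 1_{\mathcal G^c}]\le\|n\|_{L^3}^2\,\mathbb P(\mathcal G^c)^{1/3}\prec\delta^{1/24}.$$
Altogether $\mathbb E\mathcal E\prec d^{12b}\delta^{1/24}\le d^{-b}$, because $b\le10^{-7}$.

Lemma 9 now applies with $r\prec d^{-b}$ and $\eta_-/\eta_+=d^{-b}$. It gives $\mathbb E\,n(d^{-1-2b})^2\le Cd^{-b/12}$. If $s_{\min}(A)\le d^{-1-2b}$, then $n(d^{-1-2b})\ge1/2$. Markov's inequality completes the proof. ∎

## 4. From groups to sign series

### 4.1 Random weights give admissible families

The chaining argument below follows the restricted isometry proof of Rudelson and Vershynin [RV] and its matrix versions by Aubrun [Au] and Liu [Li].

**Lemma 13.** *Let $0<\tau<1/100$, and let $\rho\in\widehat G$ have dimension $d$. Let $z_g$ be independent complex random variables with $|z_g|\le\kappa=d^{-1+\tau}$ and $\mathbb E|z_g|^2=1/N$. Suppose that $\mathbb Ez_g^2$ does not depend on $g$. Then the family $E_g=z_g\rho(g)$ is $\tau$-admissible with probability at least $1-C(\tau)d^{-1/8}$.*

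*Proof.* We may assume that $d$ is large. Condition (A1) is clear.

For (A2), consider the operators $S\mapsto\operatorname{tr}(E_gS)E_g^*$ on the Hilbert space of $d\times d$ matrices. They are independent and positive semidefinite, with norm at most $d\kappa^2=d^{-1+2\tau}$. By (2.1), their expectations sum to $d^{-1}$ times the identity. By (T2), (A2) fails with probability at most $d^2(ed^{-3\tau})^{d^\tau}$.

We turn to (A3) and (A4). For a $2d\times2d$ density matrix $\sigma$, put $\phi_\sigma(g)=\operatorname{tr}\sigma\mathcal H(\rho(g))$. These functions form a convex class $\mathcal F$. It is symmetric, as one sees by conjugating $\sigma$ with $I\oplus(-I)$. It contains the real and imaginary parts of $g\mapsto u^*\rho(g)v$ for all unit $u,v$. Also $N^{-1}\sum_g\phi(g)^2\le1/d$ on $\mathcal F$: this follows from (2.1) when $\sigma$ has rank one, and then by convexity.

Let $(w_g)$ be one of the three families $(|z_g|^2)$, $(\operatorname{Re}z_g^2)$, $(\operatorname{Im}z_g^2)$. Put
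$$Z=\sup_{\phi\in\mathcal F}\Big|\sum_g(w_g-\mathbb Ew_g)\phi(g)^2\Big|,\qquad Q=\sup_{\phi\in\mathcal F}\sum_g|z_g|^2\phi(g)^2 .$$
By symmetrization, $\mathbb EZ\le2\,\mathbb E\sup_\phi|\sum_g\varepsilon_gw_g\phi(g)^2|$. Given $(z_g)$, this sign process vanishes at $\phi=0$ and is subgaussian for the pseudometric $2\sqrt Q\,\|\phi-\phi'\|_z$, where
$$\|\phi\|_z=\max_g|z_g\phi(g)|.$$
On $\mathcal F$ we have $\|\phi\|_z\le\kappa$.

Let $m=\#\{g:|z_g|>\kappa/(2d)\}$. Then $\mathbb Em\le4d^2/\kappa^2\le4d^4$. The logarithm of the covering number of $\mathcal F$ at radius $\theta\kappa$ in $\|\cdot\|_z$ has two bounds.

* For $1/d\le\theta\le1$, it is at most $2\theta^{-2}\log(2d)\log(2m+1)$, by Lemma 5 with $V_g=|z_g|\mathcal H(\rho(g))$.
* For $\theta<1/d$, it is at most $4d^2\log(3/\theta)$, by the volume bound in the trace norm.

Dudley's inequality therefore bounds the conditional expected supremum by $C\kappa\sqrt{Q\log(2m+2)}\,\log^{3/2}d$. By Cauchy–Schwarz and Jensen's inequality,
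$$\mathbb EZ\le C\kappa\log^2d\,\sqrt{\mathbb EQ}.$$
For $w_g=|z_g|^2$ we have $Q\le1/d+Z$, which gives $\mathbb EQ\le C/d$. Thus $\mathbb EZ\le Cd^{-3/2+\tau}\log^2d$ for all three families.

Finally, $\phi\phi'=(\frac{\phi+\phi'}2)^2-(\frac{\phi-\phi'}2)^2$, and $\frac{\phi\pm\phi'}2\in\mathcal F$. Let $S,S'$ have rank one and norm one. Each summand in (A3) and (A4) is then $|z_g|^2$ or $z_g^2$ times a product of two matrix coefficients of $\rho$ or their conjugates. So the two sums differ from their expectations by at most an absolute constant times the sum of the three variables $Z$.

By (2.1), these expectations are the main terms in (A3) and (A4), with $\gamma=\iota_\rho N\,\mathbb Ez_g^2$. Singular value decomposition extends the bound to all $S,S'$, with the factor $\|S\|_1\|S'\|_1$. By Markov's inequality, (A3) or (A4) fails with probability at most $Cd^{-1/4+\tau}\log^2d\le Cd^{-1/8}$. ∎

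### 4.2 Extracting random signs

Decompositions of the following kind are classical; see [AGKW]. We need one in which the second moments do not depend on $g$.

**Lemma 14.** *Assume either the setting of Theorem 3, or (1.1) together with (a) or (b). In case (b), discard finitely many groups from the sequence. There are independent pairs $(x_g,y_g)$, independent of the signs $\varepsilon_g$, such that $x_g+\varepsilon_gy_g$ has the law of $Y_g$ and:*

* *$\mathbb E|y_g|^2=\lambda^2$ and $\mathbb Ey_g^2$ do not depend on $g$, and $\lambda$ is bounded below by a positive constant independent of the group;*
* *$|y_g|\le K$, where $K=\sqrt N\,d_{\max}^{-1+c_0}$ in case (b), and $K$ is independent of the group in the other cases.*

*Proof.* Let $Y,Y'$ be independent copies of $Y_g$, and put $U=(Y-Y')/2$. Let $w=w(Y,Y')$ be symmetric, with $0\le w\le w_K:=\mathbf 1\{|Y|,|Y'|\le K\}$. With conditional probability $w$, set $(x_g,y_g)=((Y+Y')/2,U)$. Otherwise set $(x_g,y_g)=(Y,0)$.

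By symmetry, $x_g+\varepsilon_gy_g$ has the law of $Y$. Also $|y_g|\le K$, $\mathbb E|y_g|^2=\mathbb Ew|U|^2$ and $\mathbb Ey_g^2=\mathbb EwU^2$. It remains to choose $w$.

*The setting of Theorem 3.* Take $w=w_K$, with $K$ so large that $\lambda>0$.

*Case (b).* Take $w=w_K$. Since $K\ge1$, hypothesis (b) gives
$$2\lambda^2=\mathbb P(|Y|\le K)\,\mathbb E|Y|^2\mathbf 1_{|Y|\le K}-|\mathbb EY\mathbf 1_{|Y|\le K}|^2\to1 .$$

*Case (a) with $\alpha=1$.* The $Y_g$ are real. For a large fixed $K$ we have $\mathbb Ew_KU^2\ge1/4$ for all $g$. Multiply $w_K$ by a constant depending on $g$ to obtain equality.

*Case (a) with $\alpha<1$.* Put $\Xi=(|U|^2,\operatorname{Re}U^2,\operatorname{Im}U^2)$, so that $\mathbb E\Xi=(1,\alpha,0)/2$. We claim that $\mathbb E|e\cdot\Xi|\ge c>0$, uniformly over unit vectors $e\in\mathbb R^3$ and over all the laws involved.

Otherwise, tightness and uniform integrability give a limit law satisfying (1.1) for which a nonzero real quadratic form vanishes almost surely at $U$. All differences of points in its support then lie in the union of two lines through the origin. Three non-collinear points would give three different directions, so the support lies on one line. As the mean is zero, this forces $|\mathbb EY^2|=\mathbb E|Y|^2$, contradicting $\alpha<1$.

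The set $\{\mathbb Ew\Xi:0\le w\le w_K\}$ is compact and convex. For a large fixed $K$, its support function in any unit direction $e$ is
$$\mathbb E\,w_K(e\cdot\Xi)_+\ge\tfrac12e\cdot\mathbb E\Xi+\tfrac c2-\mathbb E(1-w_K)|\Xi|\ge\tfrac12e\cdot\mathbb E\Xi .$$
So the set contains $\frac12\mathbb E\Xi$. The corresponding $w$ can be symmetrized, since $\Xi$ is symmetric in $(Y,Y')$. This gives $\lambda^2=1/4$ and $\mathbb Ey_g^2=\alpha/4$. ∎

With $z_g=y_g/(\lambda\sqrt N)$, Lemma 14 gives the equality in law
$$\lambda^{-1}(D+X_\rho)\overset{\rm law}=D'+\sum_g\varepsilon_gz_g\rho(g), \tag{4.1}$$
where $D'$ and $(z_g)$ are independent of the signs.

### 4.3 Proof of Theorem 3

Let $b'=\min(b/4,10^{-7})$, and take $\tau$ from Proposition 6 for $b'$. Since $N\ge d^2$, for large $d$ we have $|z_g|\le K/(\lambda d)\le d^{-1+\tau}$. For large $d$ we also have $\lambda^{-1}d^{-1-b}\le d^{-1-2b'}$.

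Condition on the pairs $(x_g,y_g)$ in (4.1). By Lemma 13 and Proposition 6, the probability in Theorem 3 is at most $Cd^{-1/8}+Cd^{-b'/12}$. Small values of $d$ are covered by increasing $C(b,\xi)$. ∎

## 5. The limit theorems

Fix $b=10^{-7}$ and the corresponding $\tau$ from Proposition 6. Set $c_0=\tau/2$. Let $\Gamma=(\Gamma_g)$ be independent variables with law $\gamma_\alpha$.

### 5.1 Proof of Theorem 2

Fix $z\in\mathbb C$ and write $d=d_\rho$. We check the two hypotheses of (T4).

**Small and large singular values.** Use (4.1) with $D=-zI$, and call the resulting matrix $A$. In both cases (a) and (b), $|z_g|\le Cd^{-1+c_0}\le d^{-1+\tau}$ for large $d$.

Let $\mathcal A$ be the event that $(z_g\rho(g))$ is $\tau$-admissible and $s_{\min}(A)\ge d^{-2}$. By Lemma 13 and Proposition 6, $\mathbb P(\mathcal A)\to1$. For $d^{-2}\le\eta\le1$, part 1 of that proposition gives
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\,\frac{\#\{j:s_j(A)\le\eta\}}d\Big]\le C\max(\eta,d^{-1/2})^{2/3}\le C\eta^{1/6}.$$
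For $\eta<d^{-2}$ the left side is zero. Integrating gives $\mathbb E[\mathbf 1_{\mathcal A}\,d^{-1}\sum_js_j(A)^{-1/12}]\le C$.

Since $\lambda$ is bounded below, $d^{-1}\sum_js_j(X_\rho-z)^{-1/12}$ is bounded in probability. So is $d^{-1}\sum_js_j(X_\rho-z)^2$, whose mean is $1+|z|^2$.

**The singular value distribution.** Fix $\eta>0$. For $y\in\mathbb C^G$, let $R$ be the resolvent at $i\eta$ of $\mathcal H(N^{-1/2}\sum y_g\rho(g)-z)$. Put
$$f(y)=\frac\eta{2id}\operatorname{tr}R=\frac1d\sum_j\frac{\eta^2}{s_j^2+\eta^2}\in[0,1],\qquad f_0=\int\frac{\eta^2}{s^2+\eta^2}\,d\nu_z(s),$$
where the $s_j$ are the singular values of $N^{-1/2}\sum y_g\rho(g)-z$. By the continuity theorem for Stieltjes transforms, it suffices to show that $\mathbb E(f(Y)-f_0)^2\to0$ for each $\eta$.

The partial derivatives of $(f-f_0)^2$ of order $k\le3$ in $(\operatorname{Re}y_g,\operatorname{Im}y_g)$ are $O_\eta(N^{-k/2})$. Replace the $Y_g$ by the $\Gamma_g$ one at a time, as in Lindeberg's method. This gives
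$$\big|\mathbb E(f(Y)-f_0)^2-\mathbb E(f(\Gamma)-f_0)^2\big|\le\frac{C_\eta}N\sum_g\mathbb E\min\Big(|Y_g|^2,\frac{|Y_g|^3}{\sqrt N}\Big)+\frac{C_\eta}{\sqrt N}.$$
The right side tends to zero by (1.2).

By the second identity in (2.1) and duality, the map $y\mapsto N^{-1/2}\sum y_g\rho(g)$ is $d^{-1/2}$-Lipschitz into the Hilbert–Schmidt norm. So $f$ is $O_\eta(1/d)$-Lipschitz, and $\operatorname{Var}f(\Gamma)\to0$ by the Gaussian Poincaré inequality.

It remains to identify the mean. Let $\partial_g$ be the Wirtinger derivative in $y_g$, and let the subscript $21$ denote the lower left block. Differentiating in the covariance of $\Gamma$ gives $\frac{d}{d\alpha}\mathbb Ef(\Gamma)=\operatorname{Re}\sum_g\mathbb E\,\partial_g^2f(\Gamma)$. By (2.1),
$$\sum_g\partial_g^2\operatorname{tr}R=\frac2N\sum_g\operatorname{tr}\big(\rho(g)R_{21}\rho(g)(R^2)_{21}\big)=\frac{2\iota_\rho}d\operatorname{tr}\big(R_{21}^\sharp(R^2)_{21}\big).$$
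This has modulus at most $2\eta^{-3}$. So $\mathbb Ef(\Gamma)$ differs from its value at $\alpha=0$ by at most $1/(d\eta^2)$. At $\alpha=0$ the Gaussian matrix is complex Ginibre. Hence $\mathbb Ef(\Gamma)\to f_0$.

Both hypotheses of (T4) hold, and Theorem 2 follows. ∎

### 5.2 Proof of Theorem 1

Assume $|\varphi|\le1$, and put $e_\rho=\mu_{X_\rho}(\varphi)-\Theta_{d_\rho,\iota_\rho,\alpha}(\varphi)$. By (1.3), for each $K$,
$$\mathbb E|\mu_M(\varphi)-\nu_{G,\alpha}(\varphi)|\le\mathbb E\Big|\sum_{d_\rho\le K}\frac{d_\rho^2}Ne_\rho\Big|+\sum_{d_\rho>K}\frac{d_\rho^2}N\,\mathbb E|e_\rho|. \tag{5.1}$$

**Large dimensions.** We claim that the $\limsup$ of the second term tends to zero as $K\to\infty$. Under (c) this is immediate. Under (a) or (b), failure would give a subsequence of groups, and representations with $d_\rho\to\infty$, for which $\mathbb E|e_\rho|$ stays bounded below. But Theorem 2, applied to $Y$ and to $\Gamma$, shows that both terms in $e_\rho$ tend to $\mu_{\rm circ}(\varphi)$.

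**Bounded dimensions.** For fixed $K$ we use the second moment argument of [Me]. We claim that $\mathbb Ee_\rho e_{\rho'}\to0$, uniformly over pairs with $d_\rho,d_{\rho'}\le K$ and $\rho'\not\cong\rho,\bar\rho$.

Take any sequence of such pairs. Pass to a subsequence on which the dimensions are constant and the real covariance matrix of $(X_\rho,X_{\rho'})$ converges. By Schur orthogonality, all covariances between the two matrices vanish. By (1.2) and the Lindeberg central limit theorem, the pair converges in law to a pair of independent Gaussian matrices. The pair built from $\Gamma$ has the same limit. Since $A\mapsto\mu_A(\varphi)$ is bounded and continuous in fixed dimension, the claim follows.

The excluded pairs have total weight $\sum d_\rho^2d_{\rho'}^2/N^2\le2K^2/N\to0$. So the first sum in (5.1) tends to zero in $L^2$. Letting $K\to\infty$ proves the theorem. ∎

### 5.3 Proof of Corollary 4

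We have $k(G)/N=\sum_\rho(d_\rho^2/N)\,d_\rho^{-2}$. This tends to zero if and only if $\sum_{d_\rho\le K}d_\rho^2/N\to0$ for every $K$. In that case $\nu_{G,\alpha}\to\mu_{\rm circ}$, by Theorem 2 applied to $\Gamma$. Theorem 1 then gives the circular law.

Otherwise, along a subsequence, some fixed $\Theta_{d,\iota,\alpha}$ has weight bounded below in $\nu_{G,\alpha}$. The trace of (1.4) is a Gaussian variable of variance one, so it is unbounded. Hence $\Theta_{d,\iota,\alpha}$ gives positive mass to $\{|z|>2\}$. By Theorem 1, the circular law fails.

For the Cayley digraph, take $Y_g=(\mathbf 1_{g\in S}-p)/\sqrt{p(1-p)}$. Then
$$|Y_g|\le p^{-1/2}\le N^{c_0/2}\le\sqrt N\,d_{\max}^{-1+c_0},$$
so (1.1) holds with $\alpha=1$, and (1.2) and (b) hold. Since $\sum_g\rho(g)=0$ for every nontrivial irreducible $\rho$, the centering changes only one eigenvalue. ∎

## References

[ACHKN] S. Aaronson, X. Chen, E. Hazan, S. Kale, A. Nayak, *Online learning of quantum states*, NeurIPS 2018.

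[Ad] R. Adamczak, *Random non-Abelian $G$-circulant matrices. Spectrum of random convolution operators on large finite groups*, Random Matrices Theory Appl. 10 (2021); arXiv:1712.04772.

[AGKW] M. Aizenman, F. Germinet, A. Klein, S. Warzel, *On Bernoulli decompositions for random variables, concentration bounds, and spectral localization*, Probab. Theory Related Fields 143 (2009).

[Au] G. Aubrun, *On almost randomizing channels with a short Kraus decomposition*, Comm. Math. Phys. 288 (2009).

[BC] C. Bordenave, D. Chafaï, *Around the circular law*, Probab. Surveys 9 (2012).

[Be] A. Beker, *Limiting spectral laws for sparse random circulant matrices*, arXiv:2504.13833.

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[Ed] A. Edelman, *Eigenvalues and condition numbers of random matrices*, SIAM J. Matrix Anal. Appl. 9 (1988).

[Ha] Y. Han, *Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints*, arXiv:2611.20657.

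[HS] Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.

[Li] Y.-K. Liu, *Universal low-rank matrix recovery from Pauli measurements*, NIPS 2011.

[Me] M. W. Meckes, *The spectra of random abelian $G$-circulant matrices*, ALEA Lat. Am. J. Probab. Math. Stat. 9 (2012); arXiv:1109.5675.

[RV] M. Rudelson, R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. 61 (2008).

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[Tr] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).

[TV] T. Tao, V. Vu, with an appendix by M. Krishnapur, *Random matrices: universality of ESDs and the circular law*, Ann. Probab. 38 (2010).
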